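\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Zg}{\ensuremath{\mathscr Z}}
\newcommand{\Zm}{\ensuremath{\mathscr Z_m}}
\newcommand{\Zcm}{\ensuremath{\mathscr Z_{cm}}}
\newcommand{\NN}{\mathscr N}
\newcommand{\MM}{\mathscr M}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Characterizing Lie groups without commutativity or connectedness]{Characterizing Lie groups by their zero-dimensional subgroups without commutativity or connectedness}
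\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dikranjan and Shakhmatov recognized Lie groups among certain locally minimal groups, assumed to be abelian or almost connected, by the discreteness of their closed zero-dimensional subgroups. We show that neither assumption is needed for precompact groups, and we treat locally precompact groups as well. In particular:

(i) A topological group is a compact Lie group exactly when it is precompact, locally minimal and has no infinite closed metrizable zero-dimensional subgroup.

(ii) A SIN group is a Lie group exactly when it is locally precompact, locally minimal and its closed metrizable zero-dimensional subgroups are discrete.

(iii) A connected group is a Lie group exactly when it is locally precompact, locally minimal, sequentially complete and its compact metrizable zero-dimensional subgroups are finite.

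(iv) Every infinite precompact locally minimal group contains a convergent super-sequence whose size is the weight of the group. Hence every infinite countably compact minimal group has a non-trivial convergent sequence.

Examples built in ZFC show that SIN cannot be omitted from (ii), even for connected and locally connected metrizable groups, and mark the limits of the other hypotheses. These results answer a number of questions of Dikranjan and Shakhmatov.
\end{abstract}

\maketitle

{\em Throughout, topological groups are Hausdorff.}

We write $\cont=2^\omega$ and $\T=\R/\Z$. The identity component, weight and character of a group $G$ are denoted by $c(G)$, $w(G)$ and $\chi(G)$. Lie groups are real and finite-dimensional, with any number of components. Completions refer to the two-sided uniformity. A topological group $G$ is:
\begin{itemize}
\item {\em (locally) precompact} if its completion is (locally) compact;
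\item {\em sequentially complete} if it is sequentially closed in its completion;
\item {\em minimal} if it has no strictly coarser Hausdorff group topology, and {\em totally minimal} if all its Hausdorff quotients are minimal;
\item {\em locally minimal} if some neighbourhood of $1$ fails to be a neighbourhood of $1$ in every strictly coarser Hausdorff group topology;
\item a {\em SIN group} if the conjugation-invariant neighbourhoods of $1$ form a base at $1$;
\item {\em pro-Lie} if it is locally compact and every neighbourhood of $1$ contains a compact normal subgroup $N$ such that $G/N$ is a Lie group.
\end{itemize}

Pseudocompact groups are precompact \cite{CR}, and countably compact groups are both precompact and sequentially complete. Minimal groups are locally minimal, and so are all subgroups of Lie groups \cite{MP}. We use local minimality through the following fact.

\begin{fact}[\cite{ACDD}]\label{essential}
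Let $K$ be the completion of a locally minimal group $G$. There is a neighbourhood $U$ of $1$ in $K$ such that $G\cap N\ne\{1\}$ for every non-trivial closed normal subgroup $N$ of $K$ contained in $U$.
\end{fact}

\begin{fact}[Gleason, Yamabe; see \cite{MZ}]\label{GY}
A locally compact group $K$ is a Lie group if and only if some neighbourhood of $1$ contains no non-trivial subgroup. If $K/c(K)$ is compact, then $K$ is pro-Lie. Every locally compact group has an open pro-Lie subgroup.
\end{fact}

\section{Three conditions on zero-dimensional subgroups}

The following conditions were introduced by Dikranjan and Shakhmatov \cite{DS}. Statements from that paper are quoted with the numbering of its arXiv version.

\begin{definition}
A topological group satisfies
\begin{itemize}
\item[(\Zg)] if its closed zero-dimensional subgroups are discrete;
\item[(\Zm)] if its closed metrizable zero-dimensional subgroups are discrete;
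\item[(\Zcm)] if its compact metrizable zero-dimensional subgroups are finite.
\end{itemize}
\end{definition}

Each condition passes to closed subgroups.

\begin{fact}[{\cite[Propositions 2.3 and 2.15]{DS}}]\label{chain}
The implications {\rm Lie} $\to\Zg\to\Zm\to\Zcm$ hold for all topological groups. The last one is reversible for locally precompact, sequentially complete groups.
\end{fact}

The theme of \cite{DS} is the reversal of this chain. It is reversed there for locally $\omega$-bounded groups, and for two classes of locally minimal groups.

\begin{theorem}[{\cite[Theorems 3.5 and 3.9]{DS}}]\label{old}
A locally minimal group $G$ satisfying \Zm\ is a Lie group in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is locally precompact and abelian;
\item[(b)] $G$ is precompact, sequentially complete and almost connected, in the sense that $c(G)$ is open.
\end{itemize}
\end{theorem}

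We shall rely on one ingredient of its proof.

\begin{fact}[{\cite[Corollary 4.3]{DS}}]\label{abelianLie}
In an abelian Lie group, every subgroup satisfying \Zm\ is closed.
\end{fact}

A group without non-trivial convergent sequences satisfies \Zm. So any attempt to delete the extra hypotheses in Theorem \ref{old}(b) runs into Problem 23 of \cite{DS07}, which asks whether an infinite countably compact minimal group must have a non-trivial convergent sequence. Shakhmatov \cite{Sh} found such sequences in infinite minimal abelian groups. Dikranjan and Shakhmatov \cite[\S7]{DS20} later found convergent super-sequences of the largest possible size in non-discrete locally minimal groups that are either locally precompact and abelian, or precompact and connected. Recent work on the structure of sequentially complete locally minimal groups \cite{DHP} is devoted mainly to the abelian case. We know of no earlier result covering arbitrary precompact groups.

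\section{Main results}

The diagram below relates the classes of locally precompact groups $G$ that we consider. The two arrows on the right are checked in Lemma \ref{classes}, and the others are clear.
\[
\begin{array}{ccccc}
\text{abelian}&\longrightarrow&\text{SIN}&&\\
&\nearrow&&\searrow&\\
\text{precompact}&&&&\text{pro-Lie completion}\\
&\searrow&&\nearrow&\\
\text{connected}&\longrightarrow&G/c(G)\text{ precompact}&&
\end{array}
\]
\begin{center}Diagram 1.\end{center}
\medskip

Our first theorem contains both parts of Theorem \ref{old}.

\begin{theorem}\label{SIN}
Let $G$ be a locally minimal, locally precompact SIN group. Then the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is a Lie group;
\item[(ii)] $G$ satisfies \Zg;
\item[(iii)] $G$ satisfies \Zm.
\end{itemize}
When $G$ is sequentially complete, they are also equivalent to
\begin{itemize}
\item[(iv)] $G$ satisfies \Zcm.
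\end{itemize}
\end{theorem}

The proof is given in Section \ref{proofs}. Precompact Lie groups are compact, so almost connectedness and sequential completeness can both be deleted from Theorem \ref{old}(b):

\begin{corollary}\label{compact}
The compact Lie groups are exactly the precompact, locally minimal groups having no infinite closed metrizable zero-dimensional subgroup.
\end{corollary}

\begin{corollary}\label{cc}
A precompact, locally minimal, sequentially complete group satisfying \Zcm\ is a compact Lie group. In particular, so is every countably compact minimal group satisfying \Zcm.
\end{corollary}

These corollaries answer Questions 9.5(iii), 9.5(iv) and 9.6(iii) of \cite{DS} positively, and Question 9.6(ii) negatively.

No hypothesis of Theorem \ref{SIN} can be omitted. For local minimality, see \cite[Corollary 2.9]{DS}. Local precompactness is needed even for complete metric abelian groups whose only closed zero-dimensional subgroup is trivial (Example \ref{ex:Polish}). Sequential completeness is needed for (iv) even among pseudocompact totally minimal abelian groups (Example \ref{ex:psc}). The SIN condition is needed even for connected, locally connected metrizable groups (Example \ref{ex:connected}).

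Beyond SIN groups, the completion is still under control.

\begin{theorem}\label{proLie}
Let $G$ be a locally minimal group whose completion $K$ is pro-Lie.
\begin{itemize}
\item[(i)] If $G$ satisfies \Zm, then $K$ is a Lie group.
\item[(ii)] $G$ is a Lie group if and only if it is sequentially complete and satisfies \Zcm.
\end{itemize}
\end{theorem}

\begin{corollary}\label{connected}
A locally minimal, locally precompact group $G$ is a Lie group in each of the following cases:
\begin{itemize}
\item[(i)] $G/c(G)$ is precompact (for instance, $G$ is connected), and $G$ is sequentially complete and satisfies \Zcm;
\item[(ii)] $G$ is path-connected and satisfies \Zm.
\end{itemize}
\end{corollary}

Both statements are proved in Section \ref{proofs}. Corollary \ref{connected}(i) answers \cite[Question 9.1]{DS} positively. By \cite[Example 8.9(i)]{DS}, ``pro-Lie'' cannot be weakened to ``locally compact'' in Theorem \ref{proLie}. By Example \ref{ex:connected}, ``path-connected'' cannot be weakened to ``connected and locally connected'' in Corollary \ref{connected}(ii).

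Theorem \ref{proLie}(i) leaves the task of deciding when a subgroup of a Lie group satisfying \Zm\ is closed. Call a Lie algebra {\em Heisenberg} if it has a basis $X,Y,Z$ with $[X,Y]=Z$ and $[X,Z]=[Y,Z]=0$.

\begin{theorem}\label{closed}
Let $K$ be a Lie group with Lie algebra $\mathfrak k$.
\begin{itemize}
\item[(i)] If $\mathfrak k$ has a Heisenberg subalgebra, then some non-closed subgroup of $K$ satisfies \Zg.
\item[(ii)] If $\mathfrak k$ has no Heisenberg subalgebra and $c(K)$ has a compact normal subgroup with solvable quotient, then every subgroup of $K$ satisfying \Zm\ is closed. This applies whenever $K$ is a SIN group, in particular when $K$ is compact.
\item[(iii)] Every path-connected subgroup of $K$ satisfying \Zm\ is closed.
\end{itemize}
\end{theorem}

This is proved in Section \ref{Lie}. Together with Example \ref{ex:connected}, it settles all parts of \cite[Question 9.2]{DS}: the answer is positive in compact Lie groups, and negative in general, even for connected subgroups.

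Call a family of points or subsets of a topological group {\em null} if every neighbourhood of $1$ contains all but finitely many of its members. An infinite null set of points is a {\em super-sequence converging to $1$}.

\begin{theorem}\label{super}
Every non-discrete locally minimal group $G$ with pro-Lie completion contains a super-sequence of size $\chi(G)$ converging to $1$.
\end{theorem}

The proof is in Section \ref{proofs}. In view of Diagram 1, this theorem includes the results on locally minimal groups from \cite[\S7]{DS20} quoted above. Since $\chi(G)=w(G)$ for infinite precompact groups, it also solves \cite[Problem 23]{DS07}:

\begin{corollary}
Every infinite precompact locally minimal group $G$ contains a convergent super-sequence of size $w(G)$. In particular, every infinite pseudocompact or countably compact minimal group has a non-trivial convergent sequence.
\end{corollary}

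Some hypothesis on the completion is necessary in Theorem \ref{super}, as the locally countably compact minimal group in \cite[\S8]{DS20} shows.

\section{Subgroups of Lie groups having property \Zm}\label{Lie}

\begin{lemma}\label{tools}
Let $G$ be a subgroup of a Lie group $K$.
\begin{itemize}
\item[(i)] If $G$ satisfies \Zm, then it contains the closure in $K$ of each of its abelian subgroups.
\item[(ii)] Let $K$ be connected and $G$ dense. Suppose that $G$ contains a closed normal subgroup $V$ of $K$, and that $H$ is a closed subgroup of $K$ such that the Lie algebras of $V$ and $H$ span that of $K$. Then $K=VH$ and $G\cap H$ is dense in $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $A\le G$ is abelian, apply Fact \ref{abelianLie} to the dense subgroup $G\cap\overline A$ of $\overline A$.

(ii) The homomorphism $H\to K/V$ has surjective differential, so it is open and onto. The preimage of the dense subgroup $G/V$ is $G\cap H$.
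\end{proof}

\begin{lemma}\label{semisimple}
A dense subgroup $G$ of a compact connected semisimple Lie group $K$ which satisfies \Zm\ equals $K$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the span of all $X\in\mathfrak k$ with $\exp(\R X)\subseteq G$. It is invariant under $\Ad(G)$, hence under $\Ad(K)$, so it is an ideal. Let $\mathfrak b$ be the complementary ideal, and let $A$ and $B$ be the corresponding compact connected normal subgroups. Choose a basis $X_1,\dots,X_k$ of $\mathfrak a$ with $\exp(\R X_i)\subseteq G$. The products $\exp(t_1X_1)\cdots\exp(t_kX_k)$ cover a neighbourhood of $1$ in $A$, so $A\subseteq G$. By Lemma \ref{tools}(ii), $G\cap B$ is dense in $B$.

For $g\in G\cap B$, the compact group $\overline{\langle g\rangle}$ lies in $G\cap B$ by Lemma \ref{tools}(i). Its Lie algebra is thus contained in $\mathfrak a\cap\mathfrak b=0$, so $g$ has finite order. By Schur's theorem, a periodic group of complex matrices has an abelian subgroup of finite index \cite[\S36]{CuR}. Hence $G\cap B$ has one, and its closure has finite index in the connected group $B$. So $B$ is abelian as well as semisimple, that is, trivial. Therefore $K=A\subseteq G$.
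\end{proof}

\begin{lemma}\label{solvable}
Let $K$ be a connected solvable Lie group whose Lie algebra $\mathfrak k$ has no Heisenberg subalgebra. A dense subgroup $G$ of $K$ which satisfies \Zm\ equals $K$.
\end{lemma}

\begin{proof}
Every nilpotent subalgebra of $\mathfrak k$ is abelian. Otherwise, take $X$ in its second centre but not in its centre, and $Y$ in it with $[X,Y]\ne0$. Then $X,Y,[X,Y]$ span a Heisenberg subalgebra.

The group $V=\overline{[K,K]}$ is connected and nilpotent, hence abelian. Since $[G,G]$ is dense in $V$, Lemma \ref{tools}(i) gives $V\subseteq G$. Let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak k$. It is nilpotent, hence abelian, and $\mathfrak k=\mathfrak h+[\mathfrak k,\mathfrak k]$ by the Fitting decomposition. Put $H=\overline{\exp\mathfrak h}$. By Lemma \ref{tools}(ii), $K=VH$ and the abelian group $G\cap H$ is dense in $H$. So $H\subseteq G$ by Lemma \ref{tools}(i).
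\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
(i) Let $X,Y,Z$ be a basis of a Heisenberg subalgebra as above. Let $H_0$ be the corresponding analytic subgroup and $H=\overline{H_0}$. The equations
\[
\Ad(h)X=X-yZ,\qquad \Ad(h)Y=Y+xZ,\qquad \Ad(h)Z=Z
\]
hold for $h=\exp(xX+yY+zZ)$. By continuity, every $h\in H$ satisfies them for a unique pair $\pi(h)=(x,y)$, and $\pi\colon H\to\R^2$ is a continuous surjective homomorphism. Its kernel $C$ centralizes $H_0$, so it is central in $H$. Each $h\in H$ belongs to $\exp(xX+yY)C$, where $(x,y)=\pi(h)$. Consequently
\begin{equation}\label{comm}
[h,h']=\exp\bigl(\det(\pi(h),\pi(h'))\,Z\bigr)\qquad(h,h'\in H).
\end{equation}

Choose $a,b\in\R$ with $1,a,b$ independent over $\Q$, and let $D=\Z^2+\Z(a,b)$. The determinants of the three pairs of generators of $D$ are $1$, $b$ and $-a$. So $\det$ induces an injective map $\bigwedge^2D\to\R$. Hence $\Q$-independent pairs in $D$ are $\R$-independent, and every subgroup of $D$ of rank at most $2$ is discrete. Since $D$ is a proper dense subgroup of $\R^2$ and $\pi(\exp(xX+yY))=(x,y)$, the group $G=\pi^{-1}(D)$ is not closed in $K$.

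Let $N$ be a closed zero-dimensional subgroup of $G$. Then $N\cap C$ is a zero-dimensional closed subgroup of the Lie group $C$, so it is discrete. The group $T=\{t\in\R:\exp(tZ)\in N\}$ is closed in $\R$. It is proper because $\exp(\R Z)$ is connected and non-trivial, so it is cyclic. If $\pi(N)$ had rank $3$, it would contain $kD$ for some $k\ge1$, and \eqref{comm} would put both $k^2$ and $k^2b$ in $T$. This is impossible, so $\pi(N)$ is discrete. Thus $N\cap C$ is open in $N$, and $N$ is discrete.

(ii) Let $G\le K$ satisfy \Zm. The group $c(\overline G)$ is open in $\overline G$ and inherits the hypotheses on $K$, and it suffices to show that $G$ contains it. Replacing $K$ by $c(\overline G)$ and $G$ by $G\cap c(\overline G)$, we may assume that $K$ is connected and $G$ is dense.

Put $K_0=K$ and $K_{n+1}=\overline{[K_n,K_n]}$. These closed connected normal subgroups stabilize at a group $S$, which is compact by hypothesis. As $[S,S]$ is dense in $S$, the group $S$ is semisimple. The $n$th derived subgroup of $G$ is dense in $K_n$, so $G\cap S$ is dense in $S$. Lemma \ref{semisimple} gives $S\subseteq G$.

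Let $R$ be the identity component of the centralizer of $S$. Its Lie algebra is a complement to the semisimple ideal corresponding to $S$. Since $K/S$ is solvable, so is $R$. By Lemma \ref{tools}(ii), $K=SR$ and $G\cap R$ is dense in $R$. Lemma \ref{solvable} gives $R\subseteq G$, so $G=K$.

Now suppose that $K$ is SIN. By the Freudenthal--Weil theorem, a connected locally compact SIN group is the product of some $\R^n$ and a compact group \cite{GM}. So $c(K)$ has a compact normal subgroup with abelian quotient, and $\mathfrak k$ has an invariant inner product. If $[X,Y]=Z$ and $[X,Z]=0$, then $\langle Z,Z\rangle=-\langle Y,[X,Z]\rangle=0$. Thus $\mathfrak k$ has no Heisenberg subalgebra.

(iii) A path-connected subgroup of a Lie group is an analytic subgroup, by a theorem of Yamabe. An analytic subgroup is closed provided that it contains the closure of each of its one-parameter subgroups, by a theorem of Malcev and Goto. See \cite[\S\S9.6 and 14.5]{HN} for both results. It remains to apply Lemma \ref{tools}(i).
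\end{proof}

\section{The structure of pro-Lie groups that are not Lie}\label{structure}

For a locally compact group $K$, let $\NN(K)$ be the family of compact normal subgroups $N$ such that $K/N$ is a Lie group. By Fact \ref{GY}, this family is closed under finite intersections. If $C\le K$ is compact and $N\in\NN(K)$, then $C/(C\cap N)$ is a compact Lie group. Since Lie groups have no small subgroups, we also have the following when $K$ is pro-Lie:
\begin{equation}\label{NSS}
\begin{gathered}
\text{every continuous homomorphism from a compact subgroup $C\le K$}\\
\text{to a Lie group is trivial on $C\cap N$ for some $N\in\NN(K)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{classes}
The completion $K$ of a locally precompact group $G$ is pro-Lie if $G/c(G)$ is precompact or $G$ is SIN. In the second case $K$ is SIN.
\end{lemma}

\begin{proof}
In the first case, $K/c(K)$ has a dense subgroup which is a continuous homomorphic image of $G/c(G)$. So $K/c(K)$ is compact, and Fact \ref{GY} applies.

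In the second case, the closures of the invariant neighbourhoods of $1$ in $G$ show that $K$ is SIN. That such a group is pro-Lie is known \cite{GM}, and we recall the argument. Let $H$ be an open pro-Lie subgroup of $K$, and let $N\in\NN(H)$ lie in a given neighbourhood of $1$. Choose a $K$-invariant neighbourhood $V\subseteq H$ of $1$ whose image in $H/N$ contains no non-trivial subgroup, and choose $N'\in\NN(H)$ inside $V$. All $K$-conjugates of $N'$ lie in $V$, hence in $N$. So the closed normal subgroup $N''$ of $K$ generated by $N'$ lies in $N$. The open subgroup $H/N''$ of $K/N''$ is a quotient of $H/N'$, so $N''\in\NN(K)$.
\end{proof}

The next lemma lets us replace small points by small {\em normal} subgroups. It handles the totally disconnected case, which Theorem \ref{old}(b) excludes.

\begin{lemma}\label{normalclosure}
Let $P$ be an infinite profinite normal subgroup of a pro-Lie group $K$. Then $P$ contains a null family $\{N_i:i<w(P)\}$ of non-trivial closed normal subgroups of $K$.
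\end{lemma}

\begin{proof}
The space $P$ is homeomorphic to $\{0,1\}^{w(P)}$ \cite[Theorem 9.15]{HR}. By homogeneity, $P\setminus\{1\}$ contains a null family of points $\{x_i:i<w(P)\}$. Let $N_i\subseteq P$ be the smallest closed normal subgroup of $K$ containing $x_i$.

For $N\in\NN(K)$, the quotient $P/(P\cap N)$ is a profinite Lie group, so it is finite. Thus $P\cap N$ is open in $P$ and contains all but finitely many $x_i$. Being closed and normal in $K$, it contains the corresponding $N_i$. Since every neighbourhood of $1$ contains some $N\in\NN(K)$, the family $\{N_i\}$ is null.
\end{proof}

\begin{lemma}\label{abelian}
Let $A$ be a compact abelian normal subgroup of a pro-Lie group $K$, and let $\kappa$ be an infinite cardinal. If the dual group $X$ of $A$ is not generated by fewer than $\kappa$ elements, then $A$ contains an infinite profinite normal subgroup of $K$ of weight at least $\kappa$.
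\end{lemma}

\begin{proof}
The group $K$ acts on $X$ through conjugation. For $N\in\NN(K)$, the annihilator of $A\cap N$ in $X$ is invariant. It is finitely generated, being dual to a compact abelian Lie group. By \eqref{NSS}, these annihilators cover $X$. So there is a continuous strictly increasing chain $\{X_\alpha:\alpha\le\lambda\}$ of invariant subgroups with $X_0=0$, $X_\lambda=X$ and $X_{\alpha+1}=X_\alpha+B_\alpha$, where each $B_\alpha$ is invariant and finitely generated. Our hypothesis forces $\lambda\ge\kappa$.

We construct invariant subgroups $Y_\alpha\le X_\alpha$ such that
\begin{itemize}
\item[(a)] $X_\alpha/Y_\alpha$ is torsion;
\item[(b)] $Y_\beta\cap X_\alpha=Y_\alpha$ for $\alpha<\beta$;
\item[(c)] $X_\alpha+Y_{\alpha+1}\ne X_{\alpha+1}$.
\end{itemize}
Let $Y_0=0$, and take unions at limit stages. Given $Y_\alpha$, consider the finitely generated groups $E=(B_\alpha+Y_\alpha)/Y_\alpha$ and $F=X_{\alpha+1}/X_\alpha\ne0$. Choose $m\ge2$ divisible by the orders of their torsion subgroups, and put $Y_{\alpha+1}=Y_\alpha+mB_\alpha$.

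The group $X_{\alpha+1}/Y_{\alpha+1}$ is generated by the images of $X_\alpha$ and $B_\alpha$, both torsion, which gives (a). The group $Y_{\alpha+1}/Y_\alpha=mE$ is torsion-free, so it meets the torsion group $X_\alpha/Y_\alpha$ trivially. This gives (b). Finally, $X_{\alpha+1}/(X_\alpha+Y_{\alpha+1})\cong F/mF\ne0$, which is (c).

Put $Y=Y_\lambda$. By (b) and (c), the subgroups $(X_\alpha+Y)/Y$ increase strictly. So the torsion group $X/Y$ has size at least $\kappa$. The annihilator of $Y$ in $A$ is normal in $K$ and dual to $X/Y$, so it is profinite of weight $|X/Y|$.
\end{proof}

For almost connected compact groups, alternative (b) of the next theorem goes back to \cite[\S5]{DS}, where the finite orbits of simple factors are used in the same way.

\begin{theorem}\label{dichotomy}
Let $K$ be a pro-Lie group that is not a Lie group, and let $\kappa=\chi(K)$. Then $K$ contains at least one of the following:
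\begin{itemize}
\item[(a)] an infinite profinite normal subgroup of weight at least $\kappa$;
\item[(b)] a topological direct product $\prod_{j\in J}L_j$ with $|J|\ge\kappa$, where each $L_j$ is a non-trivial compact Lie group which is normal in $K$.
\end{itemize}
\end{theorem}

\begin{proof}
The cardinal $\kappa$ is infinite, as $K$ is not discrete. Let $\MM$ consist of all intersections of non-empty subfamilies of $\NN(K)$ of size less than $\kappa$. It is closed under finite intersections.

We have $\{1\}\notin\MM$. For $\kappa=\omega$, this says that $K$ is not a Lie group. For $\kappa>\omega$, it holds because the members of $\NN(K)$ are $G_\delta$-sets and character equals pseudocharacter in locally compact spaces. Moreover, \eqref{NSS} gives:
\begin{equation}\label{small}
\begin{gathered}
\text{if a compact subgroup $C\le K$ embeds in a product of fewer than $\kappa$}\\
\text{Lie groups, then $C\cap M=\{1\}$ for some $M\in\MM$.}
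\end{gathered}
\end{equation}

Fix $N\in\NN(K)$, and let $A$ be the centre of $c(N)$. It is a compact abelian normal subgroup of $K$. By Lemma \ref{abelian}, either (a) holds or $A$ embeds in $\T^\mu$ for some $\mu<\kappa$. Assume the latter, and use \eqref{small} to find $M\in\MM$ with $M\subseteq N$ and $M\cap A=\{1\}$.

The centre of $c(M)$ is a compact abelian normal subgroup of $c(N)$. The connected group $c(N)$ acts trivially on its discrete dual, so this centre lies in $A\cap M=\{1\}$. A compact connected group with trivial centre is a product of simple compact connected Lie groups with trivial centre \cite[Theorem 9.24]{HM}. Write $c(M)=\prod_{i\in I}S_i$ accordingly, where $I$ may be empty.

If a closed normal subgroup $H$ of $c(M)$ projects non-trivially to $S_i$, then $\{1\}\ne[H,S_i]\subseteq H\cap S_i$, so $S_i\subseteq H$. Thus the $S_i$ are exactly the minimal non-trivial closed normal subgroups of $c(M)$, and $K$ permutes them by conjugation.

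Every orbit is finite. Indeed, given $i$, choose $N'\in\NN(K)$ not containing $S_i$. Then $N'$ contains no conjugate of $S_i$. But the images of the factors in the Lie group $K/N'$ form a null family of subgroups, so $N'$ contains all but finitely many factors.

Grouping the factors by orbits, we obtain $c(M)=\prod_{j\in J}L_j$ with each $L_j$ as in (b). If $|J|\ge\kappa$, we are done. Otherwise \eqref{small} gives $M'\in\MM$ with $M'\subseteq M$ and $M'\cap c(M)=\{1\}$. Then $c(M')$ is trivial, so $M'$ is profinite. If $M'$ embedded in a product of fewer than $\kappa$ finite groups, \eqref{small} would give $\{1\}\in\MM$. Hence $M'$ satisfies (a).
\end{proof}

\section{Proofs of Theorems \ref{SIN}, \ref{proLie} and \ref{super}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{super}]
Let $K$ be the completion of $G$, and let $\kappa=\chi(K)=\chi(G)$. If $K$ is a Lie group, then $G$ is metrizable and non-discrete, and the assertion is clear.

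Otherwise, Theorem \ref{dichotomy} and Lemma \ref{normalclosure} provide a null family $\{N_i:i<\kappa\}$ of non-trivial closed normal subgroups of $K$. After discarding finitely many, we may assume that they lie in the set $U$ of Fact \ref{essential}. Choose $g_i\in G\cap N_i$ with $g_i\ne1$. The family $\{g_i:i<\kappa\}$ is null, so it takes each value only finitely often. Its set of values is the required super-sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proLie}]
(i) Let $U$ be as in Fact \ref{essential}, and suppose that $K$ is not a Lie group. It suffices to find a metrizable profinite subgroup $H$ of $K$ such that $G\cap H$ is not discrete, since $G\cap H$ then violates \Zm. We follow the alternatives of Theorem \ref{dichotomy}.

\smallskip
{\em Case 1. $K$ has an infinite profinite normal subgroup $P$.} By Lemma \ref{normalclosure} and the choice of $U$, there is a sequence $(g_n)$ in $(G\cap P)\setminus\{1\}$ converging to $1$. Let $H$ be the closed subgroup of $P$ that it generates. A continuous homomorphism from $H$ to a finite group is determined by its values on the $g_n$, and all but finitely many of these values are trivial. So $H$ has only countably many open normal subgroups, and it is metrizable. Clearly $G\cap H$ is not discrete.

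\smallskip
{\em Case 2. $K$ contains a product $\prod_{n\in\N}L_n$ of non-trivial compact Lie groups, each normal in $K$.} Here we argue as in \cite[Lemma 7.4]{DS}. We may assume that all $L_n$ lie in $U$, and choose $g_n\in G\cap L_n$ with $g_n\ne1$. Lemma \ref{tools}(i), applied to $G\cap L_n\le L_n$, shows that $G$ contains the non-trivial compact abelian Lie group $\overline{\langle g_n\rangle}$. So $G\cap L_n$ has a non-trivial finite subgroup $F_n$. The group $H=\prod_nF_n$ is metrizable and profinite, and $G\cap H$ contains the non-discrete group $\bigoplus_nF_n$.

\smallskip
(ii) Lie groups are complete and satisfy \Zcm. Conversely, let $G$ be sequentially complete and satisfy \Zcm. Then $G$ satisfies \Zm\ by Fact \ref{chain}, so $K$ is a Lie group by (i). As $K$ is metrizable and $G$ is dense and sequentially closed in it, $G=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SIN}]
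By Fact \ref{chain}, only (iii)$\to$(i) needs proof. The completion $K$ of $G$ is a pro-Lie SIN group by Lemma \ref{classes}, hence a Lie group by Theorem \ref{proLie}(i). By Theorem \ref{closed}(ii), $G$ is closed in $K$, so $G=K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{connected}]
In both cases the completion is pro-Lie by Lemma \ref{classes}. Item (i) follows from Theorem \ref{proLie}(ii). Item (ii) follows from Theorems \ref{proLie}(i) and \ref{closed}(iii).
\end{proof}

\section{Examples delimiting the main results}

No axioms beyond ZFC are used in this section.

One might hope for a common strengthening of Theorem \ref{SIN} and Corollary \ref{connected}, asserting that all connected, locally minimal, locally precompact groups satisfying \Zg\ are Lie groups. Our first example refutes this. The recursion in it is of the kind used by Jones \cite{J} to produce connected subgroups of the plane.

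\begin{example}\label{ex:connected}
{\em There is a connected, locally connected, proper dense subgroup $G$ of a six-dimensional nilpotent Lie group of class $2$ which satisfies \Zg. Thus $G$ is metrizable, locally minimal and locally precompact, but is not a Lie group.}

We first construct a subgroup $D$ of $\R^3$. Enumerate as $(B_\alpha,U_\alpha,W_\alpha)$, $\alpha<\cont$, all triples consisting of an open ball in $\R^3$ and two disjoint non-empty open subsets of it. We choose points $x_\alpha$ recursively so that
\begin{equation}\label{choice}
x_\alpha\in B_\alpha\setminus(U_\alpha\cup W_\alpha)\quad\text{and}\quad x_\alpha\notin e+\R e'\ \text{ for all }e,e'\in E_\alpha,
\end{equation}
where $E_\alpha$ is the $\Q$-span of $\{x_\beta:\beta<\alpha\}$.

This is possible. The sets $e+\R e'$ are covered by a family $\mathscr L$ of fewer than $\cont$ lines. Fewer than $\cont$ planes cannot cover a non-empty open set, because that set contains an arc of a twisted cubic, which meets each plane in at most three points. So we can choose $u\in U_\alpha$ on no line of $\mathscr L$, and then $w\in W_\alpha$ on no plane through $u$ and a line of $\mathscr L$. The segment $[u,w]\subseteq B_\alpha$ misses all lines of $\mathscr L$. Being connected, it has a point $x_\alpha$ outside $U_\alpha\cup W_\alpha$.

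The points $x_\alpha$ are independent over $\Q$, so they generate a free abelian group $D$, which is dense in $\R^3$. For an open ball $B$, a separation of $D\cap B$ would extend to two disjoint open subsets of $B$, contrary to \eqref{choice}. So $D$ is connected and locally connected.

Suppose that two $\Q$-independent points of $D$ lie on a line through $0$. Let $\alpha$ be least such that both belong to $E_{\alpha+1}$. Their $\Q$-span contains a non-zero $e'\in E_\alpha$ and a point $x_\alpha-e$ with $e\in E_\alpha$. Then $x_\alpha\in e+\R e'$, contrary to \eqref{choice}. Hence $D$ meets each line through $0$ in a free group of rank at most $1$. In particular, $D\ne\R^3$.

Let $K=\R^3\times\R^3$ with multiplication $(u,a)(v,b)=(u+v,\,a+b+\frac12u\times v)$, where $u\times v$ is the cross product. The commutator of these two elements is $(0,u\times v)$. The subgroup $G=D\times\R^3$ is proper, dense, connected and locally connected.

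Let $N$ be a closed zero-dimensional subgroup of $G$, and let $\pi$ be the first projection. The group $\Lambda=\{a:(0,a)\in N\}$ is closed in $\R^3$ and zero-dimensional, hence discrete. If $\pi(N)$ lies on a line, it is cyclic. Otherwise it contains $\R$-independent vectors $u,v$, and the injective linear map $w\mapsto(u\times w,v\times w)$ sends it into $\Lambda\times\Lambda$. In both cases $\pi(N)$ is discrete, and therefore so is $N$.
\end{example}

The next example answers \cite[Question 9.3]{DS} negatively. Subgroups of $\T$ defined by series like the one below, with a constant exponent, occur in \cite{AN}. The proof of Claim \ref{Erdos} adapts the argument of Erd\H os \cite{E}; see \cite{ADG} for related results on subgroups of Banach spaces. We let the exponents tend to $0$ rapidly in order to exclude discrete subgroups as well.

\begin{example}\label{ex:Polish}
{\em There is a non-trivial, locally minimal, complete metric abelian group $G$ whose only closed zero-dimensional subgroup is $\{0\}$, and which is not a Lie group.}

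Let $\|x\|$ be the distance from $x\in\T$ to $0$. Put $a_0=p_0=1$. Given $a_i$ and $p_i$ for $i\le j$, let $r_j=2^{-(j+1)/p_j}$. Choose successively a positive integer $Q_j$, a real number $p_{j+1}\in(0,p_j]$ and a prime $a_{j+1}$ such that
\[
\sum_{i\le j}(a_i/Q_j)^{p_i}\le2^{-j},\qquad Q_j^{\,p_{j+1}}\le2,\qquad a_{j+1}>2a_j/r_j .
\]
Define
\[
\nu(x)=\sum_{j=0}^\infty\|a_jx\|^{p_j}\qquad\text{and}\qquad G=\{x\in\T:\nu(x)<\infty\}.
\]
The function $\nu$ is symmetric, subadditive and lower semicontinuous on $\T$, and $\nu(x)\ge\|x\|$. So $G$ is a group, and we give it the invariant metric $\nu(x-y)$. This metric is complete: a Cauchy sequence $(x_n)$ has a limit $x$ in $\T$, and $\nu(x-x_n)\le\liminf_m\nu(x_m-x_n)$.

The condition on $a_{j+1}$ yields intervals $I_j=[k_j/a_j,(k_j+r_j)/a_j]$, with $k_j\in\Z$ and $I_0=[0,1/2]$, each lying in the interior of its predecessor. Their common point $x$ is non-zero and has $\nu(x)\le\sum_jr_j^{p_j}=1$. So $G\ne\{0\}$.

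If $x\in\T$ has finite order $q>1$, then $\|a_jx\|^{p_j}\ge1/q$ whenever $a_j>q$. Thus $G$ is torsion-free. It maps continuously and injectively onto a proper subgroup of $\T$, so it is totally disconnected.

\begin{claim}\label{recurrent}
No non-trivial subgroup of $G$ is discrete. Consequently, $G$ is not a Lie group.
\end{claim}

\begin{proof}
Let $0\ne x\in G$. By Dirichlet's theorem, for each $j$ there is $n$ with $1\le n\le Q_j$ and $\|nx\|\le1/Q_j$. Then $nx\ne0$ and
\[
\nu(nx)\le\sum_{i\le j}(a_i/Q_j)^{p_i}+\sum_{i>j}Q_j^{\,p_i}\|a_ix\|^{p_i}\le2^{-j}+2\sum_{i>j}\|a_ix\|^{p_i}.
\]
The right side tends to $0$. For the last assertion, recall that a totally disconnected Lie group is discrete.
\end{proof}

\begin{claim}\label{Kadec}
For $s\in G$ and $\eta>0$ there is $\delta>0$ such that $\nu(s+y)\ge\nu(s)+\nu(y)-\eta$ for all $y\in G$ with $\|y\|<\delta$.
\end{claim}

\begin{proof}
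Split $\nu=h+t$ into a finite initial sum and a tail, so that $t(s)<\eta/4$. Choose $\delta$ so that $\|y\|<\delta$ implies $h(y)<\eta/4$. Since $h$ and $t$ are symmetric and subadditive,
\[
\nu(s+y)\ge h(s)-h(y)+t(y)-t(s)=\nu(s)+\nu(y)-2h(y)-2t(s).\qedhere
\]
\end{proof}

\begin{claim}
$G$ is locally minimal.
\end{claim}

\begin{proof}
Let $V=\{x:\nu(x)<1/4\}$. Suppose that $V$ is a neighbourhood of $0$ in a strictly coarser group topology $\sigma$. If $x,2x,\dots,nx\in V$, then $\|x\|<1/(4n)$. So the inclusion $(G,\sigma)\to\T$ is continuous.

There is $\varepsilon>0$ such that every $\sigma$-neighbourhood of $0$ contains a point $y$ with $\nu(y)\ge\varepsilon$. Choose an integer $r\ge1/(2\varepsilon)$ and a $\sigma$-neighbourhood $O$ of $0$ whose $r$-fold sum lies in $V$. Then $O$ contains points $y$ with $\nu(y)\ge\varepsilon$ and $\|y\|$ arbitrarily small. By Claim \ref{Kadec}, we can successively choose $y_1,\dots,y_r\in O$ with $\nu(y_1+\dots+y_k)\ge k\varepsilon/2$ for all $k\le r$. This puts $y_1+\dots+y_r$ outside $V$, a contradiction.
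\end{proof}

\begin{claim}\label{Erdos}
No non-trivial closed subgroup $N$ of $G$ is zero-dimensional.
\end{claim}

\begin{proof}
Suppose that $W$ is a clopen subset of $N$ containing $0$, on which $\nu\le1$. We first show that for $s\in W$ and $0<\delta<1/2$ there are $y,g\in N$ with
\begin{equation}\label{step}
\|y\|<\delta,\qquad\nu(g)<\delta,\qquad s+y\in W,\qquad s+y+g\notin W.
\end{equation}
The set $F=\{x\in\T:\nu(x)\le2\}$ is closed in $\T$ and has no non-zero torsion point. So it misses an open interval $J\subseteq(0,\delta)$. By Claim \ref{recurrent}, there is a non-zero $g\in N$ with $\nu(g)$ less than the length of $J$. Changing its sign if necessary, we may represent $g$ by the real number $\theta=\|g\|$. Then $k\theta\in J$ for some $k\ge1$. Since $W-W\subseteq F$, we get $s+kg\notin W$. Let $l\ge0$ be least with $s+(l+1)g\notin W$. Then $l<k$, and $y=lg$ satisfies \eqref{step}.

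Starting with $s_0=0$, use \eqref{step} and Claim \ref{Kadec} to choose $y_n,g_n\in N$ such that $s_{n+1}=s_n+y_n\in W$ and
\[
s_{n+1}+g_n\notin W,\qquad\nu(g_n)<2^{-n},\qquad\nu(s_{n+1})\ge\nu(s_n)+\nu(y_n)-2^{-n}.
\]
Then $\sum_n\nu(y_n)\le3$, so $(s_n)$ converges to a point of $N$. This point lies in the closures of both $W$ and $N\setminus W$, which is impossible.
\end{proof}
\end{example}

Our last example answers \cite[Question 9.7]{DS} positively. Proper totally dense pseudocompact subgroups of compact abelian groups were studied in \cite{DGB}. Here we need one without non-trivial compact subgroups.

\begin{example}\label{ex:psc}
{\em There is a pseudocompact, totally minimal abelian group which has no non-trivial compact subgroups, and so satisfies \Zcm, but fails \Zm.}

Fix a prime $p$, and let $K=\Z_p^{\omega_1}\subseteq V=\Q_p^{\omega_1}$. Make $W=\operatorname{Hom}_\Q(\Q_p,\Q)$ a vector space over $\Q_p$ by $(\lambda f)(\mu)=f(\lambda\mu)$. Since $|W|=2^{\cont}>|\Q_p|$, its dimension is $2^{\cont}\ge|V|$. Choose an injective $\Q_p$-linear map $\iota\colon V\to W$, and define an additive map $\varphi\colon V\to\Q$ by $\varphi(v)=\iota(v)(1)$. As $\varphi(\lambda v)=\iota(v)(\lambda)$, this map vanishes on no line $\Q_pv$ with $v\ne0$. Put $G=K\cap\ker\varphi$.

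For $0\ne x\in K$, the group $\varphi(\Z_px)\le\Q$ is non-zero and divisible by every prime other than $p$. So it is either $\Q$ or isomorphic to $\Q\cap\Z_p$. The latter would give an endomorphism of the abstract group $\Z_p$ with countable non-zero image. But every such endomorphism is multiplication by a $p$-adic integer. Hence $\varphi(H)=\Q$ for every non-trivial closed subgroup $H$ of $K$. It follows that
\[
H\not\subseteq G,\qquad H/(G\cap H)\cong\Q,\qquad K=G+H .
\]

The first relation shows that $G$ has no non-trivial compact subgroups. By the second, $H/\overline{G\cap H}$ is a divisible profinite group, so it is trivial. Thus $G\cap H$ is dense in every closed subgroup $H$ of $K$, and a subgroup of a compact abelian group with this property is totally minimal \cite{DPS}. In particular, $G\cap\Z_px$ is not discrete for $x\ne0$, so $G$ fails \Zm.

Finally, every non-empty $G_\delta$-subset of $K$ contains a coset of a non-trivial closed subgroup, so it meets $G$ by the third relation. A subgroup of a compact group meeting all non-empty $G_\delta$-sets is pseudocompact \cite{CR}.
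\end{example}

\section{Open questions}

Connected locally compact groups are compactly generated. We have not been able to decide whether this weaker property suffices in Corollary \ref{connected}(i).

\begin{question}
Let $G$ be a locally minimal, sequentially complete group whose completion is locally compact and compactly generated. If $G$ satisfies \Zcm, must it be a Lie group?
\end{question}

Theorem \ref{closed} gives an exact criterion for Lie groups whose identity component is compact-by-solvable. It does not decide the case of $SO(n,1)$ or of $SO(3)\ltimes\R^n$ in general.

\begin{question}
Among the Lie groups whose Lie algebra has no Heisenberg subalgebra, which have a non-closed subgroup satisfying \Zg?
\end{question}

\end{document}
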